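\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\T}{\mathbf t}
\newcommand{\F}{\mathbf f}
\newcommand{\B}[1]{\textsf{B#1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\sw}{\mathsf s}
\newcommand{\md}{\mathsf m}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\tens}{\hat{\mathsf t}}
\newcommand{\ax}{\check\imath}
\newcommand{\cut}{\hat\imath}
\newcommand{\act}{\mathbin{\triangleleft}}
\newcommand{\Tr}{\mathrm{Tr}}
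\newcommand{\SNet}{\mathbf{SNet}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{On Idempotency and Coherence\\ in Boolean Categories with Medial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stra\ss burger introduced a hierarchy \B1, \dots, \B5 of axiomatisations of Boolean categories and proved that $1_A+1_A=1_A$ in every flat and contractible \B5-category. We strengthen this to a full coherence theorem: the free flat and contractible \B4-category is the category of simple proof nets. No graphicality axiom is needed. The level \B4 is optimal, since there is a flat and contractible \B3-category in which $1_A+1_A\neq 1_A$. We also refute the conjecture that \B5 is stronger than \B4. Finally, we show that the free \B5-category and the free flat \B5-category are not graphical, which answers Stra\ss burger's general coherence question in the negative.
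\end{abstract}

\section{Introduction}

There are two common ways of saying when two classical proofs are the same. One can list equations between proofs, or one can draw a graph for each proof and compare the graphs. \emph{Which equations are needed to make the two answers agree?}

In \cite{Str07}, Stra\ss burger approaches this question through *-autonomous categories in which every object carries a monoid and a comonoid. He adds the medial rule of deep inference \cite{BT01} and arranges the resulting axioms in five levels, \B1 to \B5. Two further conditions concern contraction. A category is \emph{flat} if its monoids and comonoids obey the bialgebra laws, and \emph{contractible} if a loop made of a contraction and a cocontraction can be erased. The main theorem of \cite[\S8]{Str07} says that
\begin{equation}\label{eq:idem}
1_A+1_A=1_A
\end{equation}
holds in every flat and contractible \B5-category. Here $+$ is the superposition of proofs, which for the simple proof nets of \cite[\S9]{Str07} is the union of linkings.

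Thus one particular equation between proof nets follows from the axioms. We show that all of them do, and we examine which hypotheses are responsible.
\begin{enumerate}
\item The free flat and contractible \B4-category is isomorphic to the category of simple proof nets (Theorem~\ref{thm:coh}). Any further equation collapses it to a preorder (Corollary~\ref{cor:max}).
\item In a \B4-category, \eqref{eq:idem} holds for an object $A$ as soon as that object is contractible and obeys one of the four bialgebra laws (Theorem~\ref{thm:local}).
\item In a flat and contractible \B3-category, \eqref{eq:idem} can fail (Theorem~\ref{thm:B3}).
\item Of the six equations that lead from \B3 to \B5, exactly one is needed (Theorems~\ref{thm:B5} and~\ref{thm:B3}). In particular \B4 and \B5 coincide, contrary to a conjecture in \cite[\S7]{Str07}.
\item Without contractibility, coherence fails. There are two derivations made of switch and medial which have the same graph and are different in the free flat \B5-category (Theorem~\ref{thm:nongraph}).
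\end{enumerate}
The open problem of \cite[\S7]{Str07} asks whether the free category obeying a given set of equations is \emph{graphical}, i.e., whether inverting mix is a faithful operation. By the first result the answer is yes for the full list of axioms in that paper. By the last it is no for \B4 and \B5, with or without flatness. We do not decide the case of contractible categories that are not flat, nor the levels below \B4.

\subsection*{Some remarks about earlier work}

The closest result to our coherence theorem is due to Lamarche and Stra\ss burger \cite{LS05b}. Working with weak units, they show that the proof nets of \cite{LS05a} form a free category, but graphicality is one of their axioms. This condition is not an equation, and removing it from the proof of \eqref{eq:idem} was the purpose of the level \B5. Here we remove it from the whole freeness theorem. A functor into a compact closed category is also part of the definition in recent work on the logic $\mathsf{BV}$ \cite{ASZ26}.

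F\"uhrmann and Pym \cite{FP07} obtain idempotency from an order enrichment, which we do not assume. Do\v sen and Petri\'c prove coherence for medial in the absence of switch \cite{DP12}, and for a different kind of Boolean category, which is not *-autonomous \cite{DP04}. The maximality of the latter has been shown by Lengyel \cite{Len26}. Medial without contraction, and the bimonoids that it gives rise to, are studied by Lamarche \cite{Lam07} and Kudzman-Blais \cite{KB25}. We use their construction in the last section.

\subsection*{Outline of the paper}

Section~\ref{sec:def} recalls the axioms. Section~\ref{sec:mix} contains the observation on which the positive results rest: a sum $p+q$ depends on $q$ only through its image in a compact closed category. In Sections~\ref{sec:medial} and~\ref{sec:contr} we derive the \B5-equations and \eqref{eq:idem}, and Section~\ref{sec:example} gives the counterexample at level \B3. Coherence is proved in Section~\ref{sec:nets}, and its failure without contractibility in Section~\ref{sec:without}.

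\section{What is a \B4-category?}\label{sec:def}

We follow the notation of \cite{Str07}. A *-autonomous category has two symmetric monoidal structures $(\wedge,\T)$ and $(\vee,\F)$, exchanged by the negation $A\mapsto\bar A$. The double negation and de Morgan isomorphisms are treated as identities; in particular they respect the comonoids chosen below. Associativity, twist and unit isomorphisms are called \emph{structural}, and are often left out of formulas. We have the maps
\begin{gather*}
\ax_A\colon\T\to\bar A\vee A,\qquad \cut_A\colon A\wedge\bar A\to\F,\qquad
\sw\colon(A\vee B)\wedge C\to A\vee(B\wedge C),\\
\tens\colon(A\vee B)\wedge(C\vee D)\to A\vee(B\wedge C)\vee D .
\end{gather*}
The \emph{tensor map} $\tens$ consists of two \emph{switches} $\sw$, and we use the same letters for their twisted variants. Switch obeys the axioms of a symmetric weakly distributive category \cite{CS97}. The \emph{name} of $p\colon A\to B$ is its transpose $\hat p\colon\T\to\bar A\vee B$.

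\begin{definition}
A \emph{\B1-category} is a *-autonomous category whose poset reflection is a (possibly trivial) Boolean algebra, with a cocommutative $\wedge$-comonoid $(\Delta_A,\Pi^A)$ chosen on each object. Dually, each object has a commutative $\vee$-monoid $(\nabla_A,\amalg^A)$. It is a \emph{\B2-category} if $\Pi^\T=1_\T$ and $\Delta_{A\wedge B}$ is $\Delta_A\wedge\Delta_B$ followed by the middle twist. It is a \emph{\B3-category} if it also has a natural and self-dual \emph{medial map}
\[
\md_{A,B,C,D}\colon(A\wedge B)\vee(C\wedge D)\to(A\vee C)\wedge(B\vee D)
\]
such that
\begin{equation}\label{eq:B3}
\Delta_{A\vee B}=\md\circ(\Delta_A\vee\Delta_B)\qquad\text{and}\qquad
\Pi^{A\vee B}=\nabla_\T\circ(\Pi^A\vee\Pi^B).
\end{equation}
It is a \emph{\B4-category} if moreover, with $\hat\sigma$ and $\hat\alpha$ the twist and associativity of $\wedge$,
\begin{align}
\hat\sigma\circ\md&=\md\circ(\hat\sigma\vee\hat\sigma),\tag{$\md$-$\hat\sigma$}\label{eq:ms}\\
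\hat\alpha\circ(1\wedge\md)\circ\md&=(\md\wedge1)\circ\md\circ(\hat\alpha\vee\hat\alpha),\tag{$\md$-$\hat\alpha$}\label{eq:ma}\\
(1\wedge\sw)\circ(\md_{A,B,C,D}\wedge E)&=\md_{A,B,C,D\wedge E}\circ\sw.\tag{$\md$-$\sw$}\label{eq:msw}
\end{align}
\end{definition}

We write $\pi_1,\pi_2$ for the projections obtained from $\Pi$, and $\iota_1,\iota_2$ for the injections obtained from $\amalg$. We put $\langle p,q\rangle=(p\wedge q)\circ\Delta$ and $[p,q]=\nabla\circ(p\vee q)$. A map is \emph{strong} if it is both a monoid and a comonoid morphism. The following facts, and their duals, are taken from \cite[\S\S4, 5, 7]{Str07}.

\begin{itemize}
\item[(F1)] In a \B3-category, $\Pi^\F=\amalg^\T$. We call this self-dual map $e\colon\F\to\T$. Let $\varepsilon_A=e\wedge A\colon\F\wedge A\to A$, and let
\[
\kappa_{A,B}\colon A\wedge B\cong(A\vee\F)\wedge B\xrightarrow{\ \sw\ }A\vee(\F\wedge B).
\]
The map $\mix_{A,B}=(A\vee\varepsilon_B)\circ\kappa_{A,B}$ is natural, self-dual, and commutes with the twists. For $\sw\colon A\wedge(B\vee C)\to(A\wedge B)\vee C$ we have
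\begin{equation}\label{eq:mixa}
\sw\circ(A\wedge\mix_{B,C})=\mix_{A\wedge B,C},\qquad(\mix_{A,B}\vee C)\circ\sw=\mix_{A,B\vee C}.
\end{equation}
The sum $p+q=[p,q]\circ\mix\circ\Delta$ of parallel maps is associative and commutative, and transposition preserves it.
\item[(F2)] In a \B3-category, the comonoid morphisms are closed under $\wedge$ and $\vee$. They include $\Delta$, $\Pi$, $\md$ and the structural isomorphisms of $\wedge$, and they form a category with Cartesian product $\wedge$ (cf.\ \cite{Fox76}). We have $\md=\langle\pi_1\vee\pi_1,\pi_2\vee\pi_2\rangle$ and
\begin{equation}
(1\wedge\nabla_\T)\circ\md_{A,\T,B,\T}=1_{A\vee B}.\tag{$\md$-$\hat\varrho$}\label{eq:mr}
\end{equation}
\item[(F3)] In a \B4-category, the structural isomorphisms, $\sw$ and $\md$ are strong, and
\begin{equation}\label{eq:mmix}
\md_{A,B,C,D}\circ\mix_{A\wedge B,C\wedge D}=(\mix_{A,C}\wedge\mix_{B,D})\circ(A\wedge\hat\sigma\wedge D).
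\end{equation}
\end{itemize}

A \emph{\B5-category} is a \B4-category that obeys three more equations. The first is
\begin{equation}\label{eq:5a}
\tens\circ\md=\mix_{A,B}\vee1\colon(A\wedge B)\vee(C\wedge D)\to A\vee B\vee(C\wedge D).
\end{equation}
Each of the other two identifies two composites of associativity, twist, switch and medial. We only need to know their types, which are
\begin{gather}
((A\wedge B)\vee(C\wedge D))\wedge(E\vee F)\to(A\vee C\vee E)\wedge(F\vee B\vee D),\label{eq:5b}\\
\begin{split}
&(A'\vee A)\wedge(B'\vee B)\wedge(C'\vee C)\wedge(D'\vee D)\\
&\qquad\qquad\to A'\vee B'\vee((B\vee D)\wedge(D'\vee C'))\vee C\vee A .
\end{split}\label{eq:5c}
\end{gather}

\begin{definition}
A \B3-category is \emph{flat} if all $\Delta_A,\Pi^A,\nabla_A,\amalg^A$ are strong. An object $A$ is \emph{contractible} if
\[
(\bar A\vee\cut_A\vee A)\circ\tens\circ\Delta_{\bar A\vee A}\circ\ax_A=\ax_A ,
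\]
and a map $p$ is \emph{idempotent} if $p+p=p$. The category is \emph{contractible} if all its objects are, and \emph{idempotent} if all its maps are. It is \emph{graphical} if the functor that formally inverts all mix maps is faithful.
\end{definition}

\section{Some remarks on inverting mix}\label{sec:mix}

In this section $\cC$ is a \B4-category. We give an explicit description of the category in which mix is inverted. (For general mix categories this construction is studied in \cite{Sla16}.)

\begin{lemma}\label{lem:ff}
The map $\Delta_\F$ is invertible, with inverse $\pi_1=\pi_2\colon\F\wedge\F\to\F$.
\end{lemma}
\begin{proof}
The maps $e\wedge\F$ and $\F\wedge\bar e$ from $\F\wedge\F$ to $\F$ are both the transpose of $e$. Since $\bar e=e$, we get $\pi_1=\pi_2$. By (F2), $\Delta_\F\circ\pi_1=\langle\pi_1,\pi_1\rangle=\langle\pi_1,\pi_2\rangle=1$, and $\pi_1\circ\Delta_\F=1$ is the counit law.
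\end{proof}

Hence $\F\wedge-$ is an idempotent comonad with counit $\varepsilon$. Let $\cC_e$ be its co-Kleisli category: it has the objects of $\cC$, and a map $A\to B$ in $\cC_e$ is a map $\gamma\colon\F\wedge A\to B$ in $\cC$. Let $L\colon\cC\to\cC_e$ be the functor $Lp=p\circ\varepsilon$.

\begin{proposition}\label{prop:L}
\begin{enumerate}
\item[(i)] $L$ is injective on the maps $\F\wedge A\to B$.
\item[(ii)] $\cC_e$ is a \B4-category, and $L$ preserves all the structure.
\item[(iii)] In $\cC_e$ the maps $e$ and $\mix$ are invertible. If we use them to identify the two monoidal structures, then $\cC_e$ is compact closed, switch is associativity, and medial is the middle twist.
\item[(iv)] $\cC$ is graphical if and only if $L$ is faithful.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) holds because $\varepsilon_{\F\wedge A}$ is invertible. As for every idempotent comonad, $L$ is the localisation at the maps $\varepsilon_A$, and each map of $\cC_e$ has the form $L\gamma\circ(L\varepsilon_A)^{-1}$.

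(ii) The bifunctor $\wedge$ extends to $\cC_e$ by means of $\Delta_\F$. The bijection $\cC(\F\wedge A\wedge B,C)\cong\cC(\F\wedge A,\bar B\vee C)$ shows that $\cC_e$ is closed, with the internal homs and evaluation maps of $\cC$. So $\F$ is still dualising, and $L$ preserves the *-autonomous structure. We transport the comonoids and medial along $L$. All equations are preserved, and naturality of medial extends from the maps $Lp$ to their inverses.

(iii) The map $e=\varepsilon_\T$ is invertible in $\cC_e$, and so are $\mix_{A,\T}=A\vee e$ and $\mix_{\T,D}$. Then \eqref{eq:mmix} with $B=C=\T$ shows that every $\mix_{A,D}$ has a left inverse. By self-duality it also has a right inverse. By (F1), mix identifies the two symmetric monoidal structures and turns switch into associativity. So $\ax$ and $\cut$ are the unit and counit of a compact closed structure. The claim about medial is \eqref{eq:mmix}.

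(iv) We have $\varepsilon_A=\mix_{\F,A}$. Together with (iii), this shows that a functor inverts all $\varepsilon_A$ if and only if it inverts all mix maps.
\end{proof}

We write $\otimes$ for the single tensor of $\cC_e$, and we calculate in this category with string diagrams \cite{KL80,JSV96}. To bring such calculations back to $\cC$, we let the maps of $\cC_e$ act on those of $\cC$.

\begin{definition}
Let $\delta_A=\kappa_{A,A}\circ\Delta_A\colon A\to A\vee(\F\wedge A)$. For $p\colon A\to B$ and $\gamma\colon\F\wedge A\to B$ we put
$p\act\gamma=[p,\gamma]\circ\delta_A\colon A\to B$.
\end{definition}

\begin{lemma}\label{lem:act}
For $p,q\colon A\to B$ in $\cC$ and $\gamma\colon A\to B$ in $\cC_e$ we have:
\begin{enumerate}
\item[(i)] $p+q=p\act Lq$.
\item[(ii)] $L(p\act\gamma)=Lp+\gamma$.
\item[(iii)] $(p+q)\act\gamma=p+(q\act\gamma)$.
\item[(iv)] If $p$ is idempotent and $Lp+\gamma=Lp$, then $p\act\gamma=p$.
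\end{enumerate}
\end{lemma}
\begin{proof}
(i) and (ii) follow from $\mix=(A\vee\varepsilon_A)\circ\kappa$. Both sides of (iii) start with the threefold diagonal of $A$ and end with $[p,q,\gamma]$. In between we find $(\mix\vee1)\circ\kappa_{A\wedge A,A}$ on the left and $\mix\circ(A\wedge\kappa_{A,A})$ on the right. These agree by \eqref{eq:mixa}, because $\kappa_{A\wedge A,A}=\sw\circ(A\wedge\kappa_{A,A})$ in every weakly distributive category. For (iv),
\[
p\act\gamma=(p+p)\act\gamma=p+(p\act\gamma)=p\act(Lp+\gamma)=p\act Lp=p+p=p.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:graph}
If $p$ and $q$ are idempotent and $Lp=Lq$, then $p=q$. In particular, every idempotent \B4-category is graphical.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:act}(i), $p=p+p=p+q=q+p=q+q=q$.
\end{proof}

\section{The medial map and the switch map}\label{sec:medial}

Equation \eqref{eq:msw} says that medial is natural in an enriched sense. We use it through the following form of the Yoneda lemma.

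A \emph{context} $F\{\ \}$ is an expression built with $\wedge$ and $\vee$ from objects and exactly one hole. We consider families of maps $\varphi_X\colon F\{X\}\to G\{X\}$, indexed by all objects $X$. The \emph{linear} families are generated as follows. An identity, structural isomorphism, switch or medial is linear if one of its arguments has the form $H\{X\}$ and the others are fixed. Linear families are closed under composition, and under taking $\wedge$ or $\vee$ with a fixed map.

\begin{lemma}\label{lem:yoneda}
In a \B4-category, let $\theta_F\colon F\{X\vee Y\}\to X\vee F\{Y\}$ be the map that moves $X$ out of the context by switch, associativity and twist. Every linear family $\varphi_X\colon F\{X\}\to X\vee V$ satisfies
\[
\varphi_X=(X\vee\varphi_\F)\circ\theta_F\colon F\{X\vee\F\}\to X\vee V .
\]
\end{lemma}
\begin{proof}
We show that every linear family $\varphi_X\colon F\{X\}\to G\{X\}$ satisfies
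\[
\theta_G\circ\varphi_{X\vee Y}=(X\vee\varphi_Y)\circ\theta_F .
\]
This property is preserved by composition. The maps $\theta$ are natural, and $\theta_{F\{H\}}=\theta_F\circ F\{\theta_H\}$. So the property is also preserved by taking $\wedge$ or $\vee$ with a fixed map, and by substituting a context for the hole. It remains to consider the generators with $X$ itself as argument. For the structural isomorphisms and switch we get axioms of symmetric monoidal and weakly distributive categories. For one argument of medial we get the dual of \eqref{eq:msw}, and \eqref{eq:ms} and its dual carry this to the other three. Now take $Y=\F$, and note that $\theta_G$ is associativity when $G\{X\}=X\vee V$.
\end{proof}

\begin{theorem}\label{thm:B5}
Every \B3-category obeys \eqref{eq:ms} and \eqref{eq:ma}. If it obeys \eqref{eq:msw}, it is a \B5-category.
\end{theorem}
\begin{proof}
By (F2), both sides of \eqref{eq:ms} and \eqref{eq:ma} are comonoid morphisms into a product. Since $\pi_i\circ\md=\pi_i\vee\pi_i$, they have the same projections. This proves the first claim, and we may now work in a \B4-category.

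Both sides of \eqref{eq:5a} are linear in $A$ and in $B$. By Lemma~\ref{lem:yoneda} we can assume $A=B=\F$. Then $\tens$ is a unit isomorphism, and by the dual of \eqref{eq:mr} and Lemma~\ref{lem:ff} both sides are $\Delta_\F^{-1}\vee(C\wedge D)$.

For \eqref{eq:5c}, Lemma~\ref{lem:yoneda} allows us to assume $A'=A=\F$. The source then has the form $\F\wedge U$, so it suffices to compare the two maps in $\cC_e$. There they are the same permutation, by Proposition~\ref{prop:L}(iii).

The two maps of type \eqref{eq:5b} are strong, so we can compare their projections. By naturality and \eqref{eq:B3}, the first projection of each can be computed by applying $\Pi$ to $B$, $D$ and $F$, and then the first projection of the instance $B=D=F=\T$. This leaves two maps
\[
(A\vee C)\wedge(E\vee\T)\to A\vee C\vee E
\]
which are linear in $A$ and $C$ and agree in $\cC_e$. Putting $A=C=\F$, we conclude as before. For the second projection exchange $A,C,E$ with $B,D,F$.
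\end{proof}

\section{Contractibility}\label{sec:contr}

In a \B3-category, medial provides a feedback operation. For $g\colon X\vee U\to U\wedge Y$, let $\Tr(g)\colon X\to Y$ be the map with name $\tau_{\bar X,Y}\circ\hat g$, where
\[
\tau_{Z,Y}\colon(Z\wedge\bar U)\vee(U\wedge Y)\xrightarrow{\md}(Z\vee U)\wedge(\bar U\vee Y)\xrightarrow{\tens}Z\vee(U\wedge\bar U)\vee Y\xrightarrow{\cut}Z\vee Y .
\]
This operation is natural in $X$ and $Y$. We put
\[
\Theta_A=\Tr(\Delta_A\circ\nabla_A)\colon A\to A .
\]
The name of $\Delta_A\circ\nabla_A$ is $(\Delta_{\bar A}\vee\Delta_A)\circ\ax_A$. Hence, by \eqref{eq:B3}, \emph{$A$ is contractible if and only if $\Theta_A=1_A$.}

One can think of $\Theta_A$ as the Kleene star of $1_A$. The next theorem is then the familiar unfolding law for the star \cite{Con71}.

\begin{theorem}\label{thm:local}
Let $A$ be an object of a \B4-category such that
\begin{equation}\label{eq:DN}
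\Delta_A\circ\nabla_A=\nabla_{A\wedge A}\circ(\Delta_A\vee\Delta_A).
\end{equation}
Then $\Theta_A=1_A+\Theta_A$. In particular, if $A$ is contractible, then $1_A+1_A=1_A$.
\end{theorem}
\begin{proof}
We first express $\Tr(g)$ without negating $X$. Let $W=\F\wedge\bar U$, and let $\eta\colon\F\to W\vee U$ be the transpose of $1_W$. By Lemma~\ref{lem:yoneda},
\[
\tau_{\bar X,Y}=(\bar X\vee\tau_{\F,Y})\circ(\kappa_{\bar X,\bar U}\vee1).
\]
By the definition of switch, $\kappa_{\bar X,\bar U}$ is a transpose of $\bar X\vee\eta$, hence of $\ax_X\vee\eta$, and hence of $X\vee\eta$. Transposing back, we see that $\Tr(g)$ is
\begin{equation}\label{eq:tr}
X\xrightarrow{X\vee\eta}W\vee X\vee U\xrightarrow{W\vee g}W\vee(U\wedge Y)\xrightarrow{\tau_{\F,Y}}Y .
\end{equation}
Now let $U=A$, and for each object $X$ consider
\[
g_X\colon(X\wedge A)\vee A\xrightarrow{\hat\sigma\vee\Delta}(A\wedge X)\vee(A\wedge A)\xrightarrow{\md}(A\vee A)\wedge(X\vee A)\xrightarrow{\nabla\wedge1}A\wedge(X\vee A).
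\]
Put $\varphi_X=\Tr(g_X)\colon X\wedge A\to X\vee A$. By the dual of \eqref{eq:B3}, the hypothesis \eqref{eq:DN} reads $\Delta\circ\nabla=(A\wedge\nabla)\circ g_A\circ(\Delta\vee A)$. Naturality of $\Tr$ gives
\[
\Theta_A=\nabla_A\circ\varphi_A\circ\Delta_A .
\]
By \eqref{eq:tr}, the family $\varphi_X$ is linear. So $\varphi_X=(X\vee\varphi_\F)\circ\kappa_{X,A}$, and therefore $\Theta_A=1_A\act\varphi_\F$.

It remains to find $\varphi_\F\colon\F\wedge A\to A$, which can be done in $\cC_e$. There $\Tr$ is the usual trace. In the diagram of $\varphi_X$, the wire $X$ goes straight through. The input $A$ enters a $\nabla$, whose output is fed back to a $\Delta$. One output of this $\Delta$ is the output $A$, and the other enters the $\nabla$. This is the diagram of $X\otimes L\Theta_A$. Hence $\varphi_\F=\Theta_A\circ\varepsilon_A$, and Lemma~\ref{lem:act}(i) gives $\Theta_A=1_A+\Theta_A$.
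\end{proof}

\begin{remark}\label{rem:scalar}
One cannot conclude that all maps are idempotent. A commutative monoid is a one-object compact closed category. With identities as structure maps it is a flat and contractible \B4-category, in which $p+p=p\circ p$. So the idempotency of the \emph{free} category, which is stated as a corollary in \cite[\S8]{Str07}, needs an argument of its own. We give one in Proposition~\ref{prop:idem}.
\end{remark}

\section{A concrete example: a twisted medial}\label{sec:example}

By Theorem~\ref{thm:B5}, only \eqref{eq:msw} separates \B3 from \B5. We now show that this equation cannot be dropped. The method is to twist the medial of a compact closed category by a coboundary, in the manner of a Drinfeld twist.

\begin{theorem}\label{thm:B3}
There is a flat and contractible \B3-category with an object $A$ such that $1_A+1_A\ne1_A$.
\end{theorem}
\begin{proof}
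\emph{The category.} Let $R=\mathbb Z/9$, and let $\Gamma=\{1,\omega,\omega^2\}$ be the multiplicative group of the field $\mathbb F_4$. It acts on the Hopf algebra $R[\mathbb F_4]$, the group algebra of the additive group of $\mathbb F_4$. As $2$ is invertible in $R$, the dual Hopf algebra is the group algebra of $\mathrm{Hom}(\mathbb F_4,\pm1)$.

The objects of our category are the formulae in one variable $a$. We interpret $a$ by $R[\mathbb F_4]$, $\bar a$ by its dual, both units by $R$, and both connectives by $\otimes$. The maps are the $\Gamma$-equivariant $R$-linear maps, with the usual *-autonomous structure. Every object is thus interpreted by a group algebra $R[M]$, where $M$ is an elementary abelian $2$-group on which $1+\omega+\omega^2=0$. It has the usual unit and counit, and
\[
\Delta^0[x]=[x]\otimes[x],\qquad\nabla^0([x]\otimes[y])=[x+y].
\]

In $R[\Gamma]$ put
\[
N=1+\omega+\omega^2,\qquad\phi=4+2N,\qquad\chi=7+4N .
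\]
From $N^2=3N$ we get $\phi\chi=1$ and $\chi^2=4+5N$. The action of $\phi$ is a natural automorphism $\phi_V$ of each module $V$, with $\phi_R=1$ and $\phi_{V^*}=\phi_V^*$. Put $K_{V,V'}=\phi_{V\otimes V'}\circ(\chi_V\otimes\chi_{V'})$, and define an automorphism $\xi_A$ of each object by
\[
\xi_a=\phi,\quad\xi_{\bar a}=1,\quad\xi_\T=\xi_\F=1,\quad
\xi_{A\wedge B}=\xi_A\otimes\xi_B,\quad\xi_{A\vee B}=K\circ(\xi_A\otimes\xi_B).
\]
For $g\colon A\to B$ let $\Xi(g)=\xi_B\circ g\circ\xi_A^{-1}$. This is a fully faithful functor to modules. Since $K$ is a natural coboundary, $\Xi$ sends both $\wedge$ and $\vee$ to $\otimes$, and the structural isomorphisms of both to those of $\otimes$. Induction on $A$ gives $\xi_{\bar A}^*\circ\xi_A=\phi$. By naturality of $\phi$ it follows that $\Xi(\bar g)=\Xi(g)^*$.

We define $\md,\Delta,\Pi,\nabla,\amalg$ as the preimages under $\Xi$ of the middle twist and of the usual bialgebra maps. The \B3-equations and flatness involve only these maps and the structure that $\Xi$ preserves. So we have a flat \B3-category, whose Boolean algebra is trivial.

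\emph{Contractibility.} After conjugating by $\xi_A$, we must show $\Tr(\Delta^0\nabla^0K)=1$ on $V=R[M]$. The name of $\Delta^0\nabla^0$ is an invariant vector in $V^*\otimes V^*\otimes V\otimes V$. Number the factors $1,\dots,4$, and let subscripts indicate on which of them an element of $R[\Gamma]$ acts diagonally. The map $K$ contributes $\phi_{12}\chi_1\chi_2$, and medial contributes
\[
\phi_{1234}\,\chi_{12}\,\chi_{34}\cdot\chi_{13}\,\chi_{24}\,\phi_1\phi_2\phi_3\phi_4 .
\]
On invariant vectors $\phi_{1234}=1$ and $\chi_{13}=\chi_{24}$, so the product is $\phi_3\phi_4\chi_{34}\chi_{24}^2$. Then factors $2$ and $3$ are contracted, so a group element on factor $2$ can be replaced by its inverse on factor $3$. Thus we have to take the ordinary trace, over the first output, of $T\circ\Delta^0\nabla^0$, where
\[
T=(4+2N_1)(4+2N_2)(7+4N_+)(4+5N_-)\in R[\Gamma\times\Gamma].
\]
Here $N_1,N_2,N_+,N_-$ are the sums of the elements $(g,1)$, $(1,g)$, $(g,g)$, $(g^{-1},g)$, respectively. The product of two different ones is the sum $S$ of all nine group elements, and $N_iS=3S$. Expanding modulo $9$ gives
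\[
T=7+8N_1+8N_2+4N_++2N_-+3S .
\]
The trace of $(g\otimes h)\circ\Delta^0\nabla^0$ sends $[x]$ to the sum of the $[hz]$ over all $z$ with $z=x+gz$. For $g\neq1$ the only solution is $z=gx$, so the trace is the action of $hg$. For $g=1$ it is a map $Z$ that does not depend on $h$. Therefore the traces are
\[
\begin{array}{c|c|c|c|c|c}
1&N_1&N_2&N_+&N_-&S\\\hline
Z&Z+N-1&3Z&Z+N-1&Z+2&3Z+2N
\end{array}
\]
and for $T$ we obtain $54Z+18N-8=1$.

\emph{The sum.} The map $\mix$ is the identity of the underlying module, so
\[
\Xi(1_A+1_A)=\nabla^0K\Delta^0=\phi\circ\nabla^0(\chi\otimes\chi)\Delta^0 .
\]
Since $\chi=2+4\omega+4\omega^2$, we have
\[
\nabla^0(\chi\otimes\chi)\Delta^0[x]=36[0]+32[x]+16[\omega x]+16[\omega^2x]=(\chi+3N)[x].
\]
Hence $\Xi(1_A+1_A)=1+3N$, which is not the identity on $R[\mathbb F_4]$.
\end{proof}

\section{Proof nets as the free category}\label{sec:nets}

Fix a set $\cA$ of variables. Formulae are built from the literals $a,\bar a$ and the units with $\wedge$ and $\vee$. A \emph{link} in a list of formulae is a pair $(x,y)$ of leaves, labelled $\bar a$ and $a$ for some variable $a$. A set of links is a \emph{simple proof net} if, however we delete one argument of each conjunction, a link or a leaf $\T$ survives. (We omit the compulsory loops that \cite{Str07} draws on the leaves $\T$.)

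The maps $A\to B$ of the category $\SNet(\cA)$ are the nets on $\bar A,B$. A composite has a link wherever there is a directed path through the two nets. This is a flat and contractible \B5-category, in which the sum is the union \cite[\S9]{Str07}.

Let $\cF$ be the free flat and contractible \B4-category on $\cA$, with formulae as objects, and let $\mathcal N\colon\cF\to\SNet(\cA)$ be the canonical functor. By the \emph{links of $p$} we mean those of $\mathcal N(p)$. The maps of $\cF$ are generated under $\circ$, $\wedge$ and $\vee$ by $\ax$, $\cut$ and strong maps.

Let $(x,y)$ be a link in a formula $X$, with variable $a$. There is a strong map
\[
j_{xy}\colon\F\wedge(\bar a\vee a)\to X
\]
whose only two links join $\bar a$ with $x$ and $a$ with $y$. To construct it, first define $j_y\colon\F\wedge a\to X$ by induction on $X$. At the leaf $y$ use $\varepsilon_a$, and at a disjunction use an injection. At a conjunction, copy $\F$ with $\Delta_\F$ and send the copy to the other conjunct by $\amalg$. Define $j_x$ in the same way. Then $j_{xy}$ consists of $\Delta_\F$, two switches, and $[j_x,j_y]$. The map
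\[
\lambda_{xy}=j_{xy}\circ(\F\wedge\ax_a)\colon\F\to X
\]
has the single link $(x,y)$.

Maps $\F\to X$ are maps $\T\to X$ of $\cF_e$. For such maps, and for $u\colon\T\to X$, the definitions simplify to
\begin{equation}\label{eq:points}
\gamma+\gamma'=[\gamma,\gamma']\colon\F\vee\F\to X,\qquad u\act\gamma=[u,\gamma]\colon\T\vee\F\to X .
\end{equation}
So here $\act$ is the action of a commutative monoid with unit $\amalg^X$, and on nets it is the union.

\begin{lemma}\label{lem:ghost}
Every $\gamma\colon\F\to X$ is the sum in $\cF_e$ of the $\lambda_{xy}$, taken over the links of $\gamma$. Consequently a map of $\cF_e$ is determined by its links, and the sum in $\cF_e$ is the union.
\end{lemma}
\begin{proof}
In the compact closed category $\cF_e$, each variable is a commutative and cocommutative bialgebra, with $1+1=1$ by Theorem~\ref{thm:local}. So Boolean matrices, with entry $0$ between different variables, denote maps between tensor products of variables. Composition, tensor and sum of such maps are computed as for matrices \cite{Lac04}.

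The trace of a matrix $V\otimes a\to V'\otimes a$ over $a$ is again a matrix. Indeed, let its blocks be $\alpha\colon V\to V'$, $\beta\colon V\to a$, $\beta'\colon a\to V'$ and $\nu\colon a\to a$. The traced wire runs from a $\nabla_a$ to a $\Delta_a$. Reading off the diagram, the trace is
\[
\alpha+\beta'\circ\nu^\star\circ\beta,\qquad\text{where }\nu^\star=\Tr((\nu\otimes a)\circ\Delta_a\circ\nabla_a).
\]
We have $0^\star=1$ by the unit laws and $1^\star=1$ by contractibility.

In $\cF_e$, switch and medial are permutations. The (co)monoid of a formula is the tensor product of those of its literals, and that of $\bar a$ is obtained by transposition from $a$. So $\gamma$ is a string diagram whose nodes are $\Delta,\Pi,\nabla,\amalg$ on variables. Transpose it to a map from the negative to the positive leaves of $X$. Cutting all inner wires and closed loops exhibits this map as an iterated trace of a matrix. Hence it is a matrix, and so it is the sum of its entries. This means that $\gamma$ is a sum of distinct maps $\lambda_{xy}$, and applying $\mathcal N$ shows which ones occur. The last assertion follows by transposition.
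\end{proof}

The next lemma is the main step. A cut does not preserve sums, but it does preserve idempotency.

\begin{lemma}\label{lem:cut}
If $v\colon\T\to(a\wedge\bar a)\vee X$ is idempotent in $\cF$, then so is $u=(\cut_a\vee X)\circ v$.
\end{lemma}
\begin{proof}
Let $w\colon\T\to U\vee V$, $\lambda\colon\F\to V$ and $p\colon U\to X$ be any maps, and let $j\colon V\to X$ be strong. Then
\begin{equation}\label{eq:partial}
[p,j]\circ(w\act\iota_2\lambda)=([p,j]\circ w)\act j\lambda .
\end{equation}
Indeed, $w\act\iota_2\lambda=(U\vee\nabla_V)\circ(w\vee\lambda)$ by the form of $\nabla_{U\vee V}$ and the unit law. As $j$ preserves $\nabla$, both sides of \eqref{eq:partial} are $[p,j,j]\circ(w\vee\lambda)$.

We have $u+u=u\act Lu$. By Lemma~\ref{lem:ghost} and \eqref{eq:points}, it suffices to show $u\act\lambda_{xy}=u$ for each link $(x,y)$ of $u$. Note that by Lemmas~\ref{lem:ghost} and~\ref{lem:act}(iv), an idempotent map $q$ satisfies $q\act\gamma=q$ whenever the links of $\gamma$ are among those of $q$.

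Suppose first that $(x,y)$ is a link of $v$. Then $v=v\act\iota_2\lambda_{xy}$, and we apply \eqref{eq:partial} with $w=v$, $p=\amalg^X\circ\cut_a$ and $j=1_X$.

Otherwise the link comes from a path through the cut. Then $v$ has a link from $x$ to the leaf $a$ of the cut, and a link from the leaf $\bar a$ of the cut to $y$. Put $E=\bar a\vee a$, and let $p\colon E\to X$ be the transpose of $v$, so that $u=p\circ\ax_a$. The map $p$ is idempotent and has both links of $j=j_{xy}$. Therefore $p=p\act j=[p,j]\circ\delta_E$, and
\[
u=[p,j]\circ w,\qquad\text{where }w=\delta_E\circ\ax_a\colon\T\to E\vee(\F\wedge E).
\]
The map $\ax_a$ is idempotent by Theorem~\ref{thm:local}. As $\delta_E$ is strong, $w$ is idempotent too. It has all four possible links, and one of them is the link of $\iota_2\circ(\F\wedge\ax_a)$. So $w=w\act\iota_2(\F\wedge\ax_a)$, and \eqref{eq:partial} gives $u=u\act\lambda_{xy}$.
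\end{proof}

\begin{proposition}\label{prop:idem}
The category $\cF$ is idempotent.
\end{proposition}
\begin{proof}
Composition with a strong map preserves sums. So strong maps are idempotent, by Theorem~\ref{thm:local}. Idempotent maps are closed under transposition, and therefore include $\ax$ and $\cut$. From \eqref{eq:mmix} and the formulas for $\Delta$ and $\nabla$ on a conjunction we get
\[
(p\wedge q)+(p\wedge q)=(p+p)\wedge(q+q).
\]
So idempotent maps are closed under $\wedge$, and dually under $\vee$.

Finally, let $p\colon A\to B$ and $q\colon B\to C$ be idempotent. The name of $q\circ p$ is $(\bar A\vee\cut_B\vee C)\circ\tens\circ(\hat p\wedge\hat q)$. By induction on $B$, the map $\cut_B$ consists of switches and structural isomorphisms, followed by a disjunction of maps $\cut_a$. Now apply Lemma~\ref{lem:cut} once for each of these.
\end{proof}

\begin{theorem}\label{thm:coh}
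The functor $\mathcal N\colon\cF\to\SNet(\cA)$ is an isomorphism. Thus $\SNet(\cA)$ is the free flat and contractible \B4-category on $\cA$.
\end{theorem}
\begin{proof}
If $\mathcal N(p)=\mathcal N(q)$, then $Lp=Lq$ by Lemma~\ref{lem:ghost}. So $p=q$ by Proposition~\ref{prop:idem} and Theorem~\ref{thm:graph}.

Fullness is the sequentialisation argument of \cite{LS05a}. Let $P$ be a net on a list of formulae. It suffices to find a map from $\T$ to their disjunction whose links belong to $P$, since missing links can be added with $\act$. We use induction on the number of connectives. A formula $A\vee B$ in the list can be replaced by $A,B$. If the list is $\Lambda,A\wedge B$, then $P$ restricts to nets on $\Lambda,A$ and on $\Lambda,B$, and we combine the two resulting maps by $\tens$ and $\nabla$. If the list consists of leaves, it contains a link or a $\T$, and we use $\ax_a$ or $1_\T$ followed by an injection.
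\end{proof}

In the rest of the paper, equations are understood as schemata, so they are closed under substitution.

\begin{corollary}\label{cor:max}
Let $\cE$ be a set of equations containing the axioms of flat and contractible \B4-categories. The free category on $\cA$ obeying $\cE$ is graphical. It is either $\SNet(\cA)$ or a preorder.
\end{corollary}
\begin{proof}
This category $\cC$ is a quotient of $\cF$. So it is idempotent, and hence graphical. Suppose it identifies maps $p,q\colon\T\to X$ such that $(x,y)$ is a link of $p$ and not of $q$. In $\cC_e$, apply $\Pi$ to all leaves other than $x$ and $y$. By Lemma~\ref{lem:ghost}, the matrices $1$ and $0$ on some variable $a$ become equal, i.e., $\varepsilon_a=\amalg^a\circ\pi_1$ in $\cC$. By substitution this holds for every variable. Hence every $\lambda_{xy}$ equals $\amalg$, and $L$ identifies all parallel maps of $\cC$. But $L$ is faithful.
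\end{proof}

Isolating a single link is also the method of the maximality proofs in \cite{DP04,Len26}.

\section{Without contractibility}\label{sec:without}

Theorem~\ref{thm:B5} might suggest that all diagrams of switches and medials commute in a \B4-category. We now exhibit one that does not. It comes from a minimally unsatisfiable set of clauses with two read-once resolution refutations, in the sense of \cite{IM95}.

The cube $\{0,1\}^3$, with coordinates $x,y,z$, is covered by the six \emph{faces}
\[
a=000,\quad b=11{*},\quad c=010,\quad c'=0{*}1,\quad d=100,\quad d'={*}01 .
\]
The point $001$ is covered twice and every other point once. The cover has a \emph{symmetry} which exchanges $x$ with $y$, $c$ with $d$, and $c'$ with $d'$. Take a variable $k_s$ for each face $k$ and each coordinate $s$ that $k$ fixes. Put $F=\bigwedge_k\bigvee_sk_s$ and
\begin{align*}
G={}&\bigl((a_x\vee c_x\vee c'_x)\wedge(d_x\vee b_x)\bigr)\vee\bigl((a_y\vee d_y\vee d'_y)\wedge(c_y\vee b_y)\bigr)\\
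&\vee\bigl((a_z\vee c_z\vee d_z)\wedge(c'_z\vee d'_z)\bigr).
\end{align*}
Each of the fifteen variables occurs once in $F$ and once in $G$.

To \emph{resolve} two disjunctions on $s$ means to apply $\tens\colon(X\vee U)\wedge(V\vee Y)\to X\vee(U\wedge V)\vee Y$, where $U$ and $V$ collect those disjuncts that are variables with index $s$. Starting from $F$, resolve $a$ with $c$ on $y$, and the result with $c'$ on $z$. Resolve $d$ with $d'$ on $z$, and the result with $b$ on $y$. Then resolve the two remaining disjunctions on $x$. Two medials now lead to $G$. Writing the arguments of $\md_{A,B,C,D}$ as a matrix with rows $(A,B)$ and $(C,D)$, they are
\[
\mat{a_y}{c_y}{d_y\vee d'_y}{b_y}\qquad\text{and}\qquad\mat{a_z\vee c_z}{c'_z}{d_z}{d'_z}.
\]
Call this derivation $\Phi\colon F\to G$. The symmetry gives a second one, $\Psi\colon F\to G$, whose medials are, up to the order of the rows,
\[
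\mat{a_x}{d_x}{c_x\vee c'_x}{b_x}\qquad\text{and}\qquad\mat{c_z}{c'_z}{a_z\vee d_z}{d'_z}.
\]
In every \B4-category $L\Phi=L\Psi$, since both are the same permutation.

\subsection*{Derivations without contraction}

We first separate $\Phi$ from $\Psi$ in a category $\cM$ that has medial but no comonoids on its variables. Its objects are the formulae over our fifteen variables. Its \emph{terms} are built with $\circ,\wedge,\vee$ from identities, structural isomorphisms, $\sw$, $\ax$, $\cut$, $\md$, and the three constants $e$, $\Delta_\F$, $\nabla_\T$. Its maps are terms modulo
\begin{enumerate}
\item[(E1)] the axioms of *-autonomous categories, presented as symmetric weakly distributive categories with negation \cite{CS97},
\item[(E2)] all equations between parallel terms in which no variable occurs,
\item[(E3)] self-duality of medial, and \eqref{eq:ms}, \eqref{eq:mr} and their duals,
\item[(E4)] naturality of medial in each single argument, and \eqref{eq:msw} and its dual,
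\item[(E5)] \eqref{eq:ma} and its dual.
\end{enumerate}

A term can be laid out as a sequence of steps, each applying one generator inside a context. Following the occurrences of variables through the steps gives paths and closed loops, the atomic flow of \cite{GG08}. A term $F\to G$ is \emph{good} if it has no closed loop. In a good term, all occurrences of a variable, negated or not, lie on one path from $F$ to $G$. The terms $\Phi$ and $\Psi$ are good, and (E1)--(E5) preserve goodness.

A matrix $M$ of formulae is \emph{admissible} if an iterated medial
\[
\md_M\colon\bigvee_i\bigwedge_jM_{ij}\to\bigwedge_j\bigvee_iM_{ij}
\]
is a subterm of some good term. By (E3) and (E5), admissibility is preserved by permuting rows or columns, by taking the negated transpose, and by passing to a $2\times2$ submatrix.

We study admissible matrices with truth values. A face $k$ is in \emph{state} $s$ if $k_s$ is true and its other variables are false. A \emph{test} for $k$ is a choice of states for the five other faces, taken from one line for $k$ in the following table.
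\[
\begin{array}{c|c|cccccc}
k&\text{point}&a&b&c&c'&d&d'\\\hline
a&000&-&x,y&y&z&x&z\\
b&110&x,y&-&x&x,z&y&y,z\\
b&111&x,y,z&-&x,z&x&y,z&y\\
c&010&y&x&-&z&x,y&y,z\\
c'&011&y,z&x&z&-&x,y,z&y\\
d&100&x&y&x,y&x,z&-&z\\
d'&101&x,z&y&x,y,z&x&z&-
\end{array}
\]
The table lists the coordinates in which each face disagrees with the given point of $k$. Therefore $G$ is false under a test for $k$ if all variables of $k$ are false. We say that a formula \emph{involves} $k$ if it contains a variable of $k$.

\begin{lemma}\label{lem:test}
Let $M$ be admissible, and fix a test for $k$.
\begin{enumerate}
\item[(i)] In a row that involves $k$, every entry not involving $k$ is true. In a column that involves $k$, every entry not involving $k$ is false.
\item[(ii)] In each state of $k$, a row that involves $k$ has at most one false entry, and a column that involves $k$ has at most one true entry.
\end{enumerate}
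\end{lemma}
\begin{proof}
Lay out a good term with $\md_M$ as a single step. Choose an occurrence of some $k_s$ in an entry $M_{ij}$, and cut the path of $k_s$ where this occurrence passes through $\md_M$. Make $k_s$ true on the part attached to $F$ and false on the part attached to $G$. Make the other variables of $k$ false, and evaluate the rest by the test.

Then $F$ is true, $G$ is false, and every step other than $\md_M$ preserves truth. So the source of $\md_M$ is true and its target is false. Only $M_{ij}$ can have different values in the two, and medial is a valid implication between monotone functions of the entries. Hence both the source and the target change from true to false when $M_{ij}$ does. This forces all other entries of row $i$ to be true and all other entries of column $j$ to be false, which proves (i).

For (ii), consider a row that involves $k$, and a state $s$. If $k_s$ occurs in the row, cut at the last such occurrence along its path. Then the other entries of the row are evaluated in state $s$, and they are true. If $k_s$ does not occur in the row, cut at the first occurrence in the row of another variable of $k$. Then the other entries are evaluated with all variables of $k$ false, which gives the same values as state $s$. Columns are treated in the same way.
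\end{proof}

An entry without variables cannot be both true and false. So (i) shows:
\begin{equation}\label{eq:rect}
\text{\emph{a variable-free entry lies in a variable-free row or column.}}
\end{equation}

\begin{definition}
An admissible matrix $\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)$ is \emph{special} if every entry contains a variable, $A$ involves no face other than $a,c$, $B$ none other than $c'$, $C$ none other than $a,d$, and $D$ none other than $d'$.
\end{definition}

We write $A(s,s')$ for the value of $A$ when $a$ and $c$ are in states $s$ and $s'$, and similarly $B(s)$, $C(s,s')$ and $D(s)$. The symmetry, combined with exchanging the rows, preserves special matrices.

\begin{lemma}\label{lem:values}
In a special matrix,
\begin{align*}
B(z)&=A(y,z)=A(z,z)=1,& D(y)&=C(y,x)=0,\\
D(z)&=C(x,z)=C(z,z)=1,& B(x)&=A(x,y)=0,
\end{align*}
and exactly one of $A(z,y)$ and $C(z,x)$ is $1$.
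\end{lemma}
\begin{proof}
By symmetry it suffices to check the first line. The entry $A$ involves $a$ or $c$, and a test for either gives $B(z)=1$. The tests for $c'$ give $A(y,z)=A(z,z)=1$ and $D(y)=0$. If $A$ involves $c$, a test for $c$ gives $C(y,x)=0$. If not, then $A$ involves $a$ and $A(y,y)=A(y,z)=1$. So $C(y,x)=0$ by Lemma~\ref{lem:test}(ii) for $a$ in state $y$.

If the first column involves $a$, Lemma~\ref{lem:test}(ii) shows that $A(z,y)$ and $C(z,x)$ are not both $1$. If it does not, then $C(z,x)=C(y,x)=0$.

To see that one of them is $1$, we use the point $001$. Put $a,b,c,d$ in states $z,x,y,x$. As in the proof of Lemma~\ref{lem:test}, cut a path at an occurrence in $B$, and cut a second path at an occurrence in $D$. The other variables of $c'$ and $d'$ are made false. Again $F$ is true and $G$ is false. So the source of the medial is true, and with it $A$ or $C$.
\end{proof}

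We call a special matrix \emph{upper} if $A(z,y)=1$, or equivalently $C(z,x)=0$.

\begin{lemma}\label{lem:one}
Suppose that two admissible $2\times2$ matrices differ in one entry only. If one is special and upper, then so is the other.
\end{lemma}
\begin{proof}
The new entry contains a variable, by \eqref{eq:rect}. To show that the new matrix is special, we may assume by symmetry that the new entry replaces $A$ or $B$. We use Lemma~\ref{lem:test}(i).

Suppose it replaces $A$. Each of $b,d,d'$ has a test with $c'$ in state $x$, and $B(x)=0$. The face $c'$ has a test with $a$ and $d$ in state $z$, and $C(z,z)=1$. So the new entry involves none of these four faces.

Suppose it replaces $B$. Each of $a,b,c,d$ has a test with $d'$ in state $z$, and $D(z)=1$. The face $d'$ has a test with $a,c$ in states $x,y$, and $A(x,y)=0$. So the new entry involves only $c'$.

Finally, one of $A$ and $C$ is unchanged, and either of them decides whether a special matrix is upper.
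\end{proof}

\begin{lemma}\label{lem:six}
Let $M$ be an admissible $3\times2$ or $2\times3$ matrix in which every entry contains a variable. Then $M$ has no special submatrix.
\end{lemma}
\begin{proof}
Suppose that $A,B,C,D$ form a special submatrix. In this proof (i) and (ii) refer to Lemma~\ref{lem:test}.

\emph{There is a third row $(E,H)$.} Each of $a,b,c,d$ has a test with $c'$ in state $z$, where $B$ is true. So $H$ involves only $c',d'$. Each of $b,c',d'$ has a test with $a$ and $c$ in state $z$, where $A$ is true. So $E$ involves only $a,c,d$.

If $H$ involves only $c'$, then (i) for a face of $E$ gives $H(z)=1=B(z)$, contradicting (ii). The case of $d'$ is symmetric. So $H$ involves both, and (ii) shows that $H$ is false when $(c',d')$ is in states $(z,y)$ or $(x,z)$. These states occur in tests for $c$ and for $d$, respectively. Hence $E$ involves only $a$. A test for $c'$ now gives $E(z)=1$. As $A(z,y)$ or $C(z,x)$ is also $1$, this contradicts (ii) for $a$.

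\emph{There is a third column, with $E$ above $H$.} Each of $b,d,d'$ has a test under which $B$ is false, so $E$ involves only $a,c,c'$. By symmetry $H$ involves only $a,d,d'$. We give the values of $E$ in terms of the states of $a,c,c'$.

If $H$ involves $d'$, then (i) gives $E(z,z,x)=0$. As $B(x)=0$, this contradicts (ii) for $c'$ in state $x$. If $H$ involves $d$, then (i) gives $E(x,y,z)=0$, and we know $A(x,y)=0$. If the first row involves $a$, this contradicts (ii) for $a$ in state $x$. If it does not, then it involves $c$, and $E(y,y,z)=A(y,y)=0$ contradicts (ii) for $c$ in state $y$.

So $H$ involves only $a$, and by symmetry so does $E$. Tests for $c'$ and $d'$ give $E(z)=H(z)=1$, which contradicts (ii) for $a$.
\end{proof}

\begin{proposition}\label{prop:M}
We have $\Phi\ne\Psi$ in $\cM$.
\end{proposition}
\begin{proof}
Call a medial in a good term \emph{marked} if its matrix can be made special and upper by permuting rows and columns and possibly taking the negated transpose. The second medial of $\Phi$ is marked. The first medial of $\Psi$ involves $b$, and the second has only one special arrangement, which is not upper. So it suffices to show that (E1)--(E5), applied anywhere in a good term, preserve the existence of a marked medial.

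The equations (E1) do not change the medials of a term. The equations (E2) and (E3) only rearrange a matrix in the permitted ways, or concern medials with a variable-free entry, which are not marked. An equation (E4) changes one entry of one matrix, and Lemma~\ref{lem:one} applies.

An instance of (E5) equates the two bracketings of $\md_M$ for a $2\times3$ or $3\times2$ matrix $M$. We call its three columns, respectively rows, \emph{lines}. On each side, one medial is obtained by deleting a line and the other by merging two lines. Suppose that one of these medials is marked. After rearranging $M$, its matrix is special.

If all entries of $M$ contained variables, then $M$ would have a special submatrix, since we can delete one of two merged lines. This is excluded by Lemma~\ref{lem:six}. By \eqref{eq:rect}, one line is therefore variable-free, and the other four entries contain variables. By Lemma~\ref{lem:test}(i), the entries of this line are true if it is a column and false if it is a row. Merging it with another line thus changes neither the variables nor the truth functions of the entries. Each side of the equation then has a medial whose entries agree in these respects with the four remaining entries of $M$, and both are marked.
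\end{proof}

\subsection*{Adding contraction and weakening}

It remains to pass from $\cM$ to a flat category without identifying any maps. The first half of the next proof is the bimonoid construction of \cite{Lam07}; see also \cite[Ch.~6]{AM10} and \cite{KB25}.

\begin{lemma}\label{lem:bimon}
There is a flat \B4-category with an object $Q$ such that $\Phi\ne\Psi$ when all fifteen variables are interpreted by $Q$.
\end{lemma}
\begin{proof}
Let $\cM^\oplus$ be the free additive category on $\cM$. Its objects are finite formal direct sums, and its maps are matrices of $\mathbb Z$-linear combinations of maps of $\cM$. It contains $\cM$ faithfully. The *-autonomous structure and medial extend multilinearly, with the same equations.

By \eqref{eq:ms}, \eqref{eq:ma} and \eqref{eq:mr}, the functor $\vee$ is symmetric oplax monoidal with respect to $\wedge$. So \eqref{eq:B3} makes the disjunction of two cocommutative comonoids into a cocommutative comonoid. By the dual equations and (E2), $\F$ is such a comonoid and the structural isomorphisms of $\vee$ are comonoid morphisms. Thus $\vee$ is a symmetric monoidal structure on the category $\mathbf{Com}$ of cocommutative comonoids in $\cM^\oplus$. In $\mathbf{Com}$, the product is $\wedge$, the terminal object is $\T$, and $\md=\langle\pi_1\vee\pi_1,\pi_2\vee\pi_2\rangle$ by naturality.

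A \emph{bimonoid} is a commutative $\vee$-monoid in $\mathbf{Com}$. Commutative monoids are closed under the tensor $\vee$ and under finite products, and the multiplication of a product is $(\nabla\wedge\nabla)\circ\md$. Since medial is self-dual, bimonoids are also closed under negation, which exchanges these two constructions. So the bimonoids, with all maps of $\cM^\oplus$ between them, form a \B4-category. It is flat: $\nabla$ and $\amalg$ lie in $\mathbf{Com}$, while $\Delta$ and $\Pi$ are diagonal and terminal maps of monoids.

Let $P$ be the direct sum of the fifteen variables. Make $Q_0=\T\oplus P$ a comonoid, with the projection onto $\T$ as counit, and with the comultiplication given by the unit isomorphisms
\[
\T\to\T\wedge\T,\qquad P\to(\T\wedge P)\oplus(P\wedge\T).
\]
The inclusion $\T\to Q_0$ lies in $\mathbf{Com}$. The multiplication $Q_0\vee Q_0\to\T\to Q_0$ is associative and commutative because $\T$ is terminal. Direct sums are coproducts in $\mathbf{Com}$, and $\vee$ distributes over them. So we can adjoin a unit, and obtain a bimonoid $Q=\F\oplus Q_0$.

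Every variable is a retract of $Q$ in $\cM^\oplus$, and $\Phi$ and $\Psi$ are natural in the variables. If they agreed at $Q$, they would agree in $\cM$, contradicting Proposition~\ref{prop:M}.
\end{proof}

\begin{theorem}\label{thm:nongraph}
Let $\cE$ be a set of equations that contains the \B4-axioms and holds in all flat \B4-categories, and let $\cA$ be nonempty. Then the free category on $\cA$ obeying $\cE$ is not graphical. In particular, neither the free \B5-category nor the free flat \B5-category is graphical.
\end{theorem}
\begin{proof}
Substitute one element of $\cA$ for all variables in $\Phi$ and $\Psi$. The resulting maps are different by Lemma~\ref{lem:bimon}, and $L$ identifies them. Now use Proposition~\ref{prop:L}(iv), and Theorem~\ref{thm:B5} for the last sentence.
\end{proof}

So the equation $\Phi=\Psi$ mentions only switch and medial and follows from flatness together with contractibility, but not from flatness alone. Our invariant does not survive contractibility, because a loop attached to a path can carry the value of a variable into any entry of a medial. This leaves the following question.

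\begin{openproblem}
Is the free contractible \B4-category graphical? What if we add the bialgebra laws other than \eqref{eq:DN}, i.e., the weak flatness of \cite{Str07}?
\end{openproblem}

\end{document}
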